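\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oo}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\pr}{\mathbb P}
\DeclareMathOperator{\cliff}{Cliff}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\title{An elementary proof of the Barja--Stoppino bound\\ for the slope of fibred surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barja and Stoppino bounded the slope of a fibred surface from below in terms of its relative irregularity and its Clifford index. We prove their bound by a short induction on the rank, projecting from one multisection at a time. No stability theory, for curves or for vector bundles, is needed.
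\end{abstract}

{\scriptsize {\it Key Words and Phrases.} Fibred surface, Slope inequality, Clifford index, Nef divisor.}

\section{Introduction and preliminaries}

Let $S$ be a smooth projective surface and $B$ a smooth projective curve, both over $\mathbb C$. By a \emph{fibration} we mean a morphism $f\colon S\to B$ which is onto and has connected fibres. Its \emph{genus} $g$ is that of a general fibre $F$. It is \emph{relatively minimal} if its fibres contain no $(-1)$-curves, and \emph{locally trivial} if it is a holomorphic fibre bundle. Put
\[
K_f=K_S-f^*K_B,\qquad \omega_f=\oo_S(K_f),\qquad
\chi_f=\deg f_*\omega_f,\qquad q_f=q(S)-g(B).
\]
For a relatively minimal fibration of genus $g\ge2$ we shall use three classical facts.
\begin{itemize}
\item[(i)] (Arakelov; see \cite{Bv}) The divisor $K_f$ is nef.
\item[(ii)] (Fujita \cite{Fu}) There is a splitting $f_*\omega_f=\A\oplus\oo_B^{\oplus q_f}$. Thus $\A$ has rank $g-q_f$ and degree $\chi_f$.
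\item[(iii)] (See \cite[III.18]{BHPV}) If $f$ is not locally trivial, then $\chi_f>0$.
\end{itemize}
In the last case the \emph{slope} of $f$ is $s(f)=K_f^2/\chi_f$. It satisfies the \emph{slope inequality} $s(f)\ge 4(g-1)/g$ of Xiao \cite{X} and Cornalba--Harris \cite{CH}. Barja and Stoppino refined this inequality by means of $q_f$ and of the Clifford index $\cliff(f)$ of a general fibre.

\begin{teo}[{\cite[Theorem 1.3]{BS}}]\label{main}
Let $f\colon S\to B$ be a relatively minimal fibration of genus $g\ge2$ which is not locally trivial, and put $m=\min\{\cliff(f),q_f\}$. Then
\[
s(f)\ \ge\ 4\,\frac{g-1}{g-[m/2]}.
\]
\end{teo}

The original proof finds a linearly stable projection of the canonical curve, by a dimension count in a Grassmannian, and then applies the method of Xiao or that of Cornalba--Harris. Two later results contain Theorem \ref{main}. Lu and Zuo \cite{LZ} prove $s(f)>4(g-1)/(g-q_f/2)$ for $q_f>0$, by a much longer argument which combines Xiao's method, the second multiplication map and a study of double covers. Riva and Stoppino \cite{RS} prove
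\begin{equation}\label{rs}
s(f)\ \ge\ 2\,\frac{2g-2-m}{g-m}.
\end{equation}
Theirs is the simplest earlier route that we know. It replaces the dimension count by a Clifford-type estimate, but still rests on Xiao's method. In that method one takes the Harder--Narasimhan filtration of a direct image, turns it into a chain of nef divisors by the theorem of Miyaoka and Nakayama on semistable bundles, derives two inequalities in the slopes of the filtration, and eliminates the slopes between them.

\medskip

We replace all of this machinery by one induction (Proposition \ref{key}). Given a subsheaf of a direct image, we remove its fixed part and subtract fibres for as long as the divisor stays nef. At that point some multisection has almost zero degree, relative to its degree over $B$. After a base change it becomes a section, and projecting from it lowers the rank by one at an arbitrarily small cost in degree. Beyond (i)--(iii), the proof needs only Riemann--Roch and Clifford's theorem on a curve, desingularization of surfaces, and the fact that a nef divisor meets nef and effective divisors non-negatively. It does not use the semipositivity of $f_*\omega_f$, and it proves the slope inequality rather than assuming it.

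Several ingredients have a history. The estimate on curves is essentially that of \cite{RS}, and its two cases already appear in \cite{BS}. Comparing the squares of two nef divisors with effective difference is the basic computation of \cite{X}. Yuan and Zhang \cite{YZ} subtract fibres until nefness fails and then remove fixed parts. They count global sections, which leaves an error term; when $g(B)\ge2$ they remove it by reduction modulo $p$ and Frobenius base change. In arithmetic geometry, Soul\'e \cite{So} uses linear projections to compare heights with successive minima. Inequalities similar to that of Proposition \ref{key} have been obtained by Xiao's method (see \cite{RS} and \cite{Be}). What we believe to be new is the inductive proof by projection from multisections.

Section 2 contains the estimate on curves, and Section 3 the induction and the proof of Theorem \ref{main}. Section 4 illustrates the induction on a ruled surface.

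\section{Degrees of projections of a canonical curve}

Let $C$ be a smooth projective curve and $W$ a non-zero space of sections of a line bundle on $C$. We write $d(W)$ for the degree of the line bundle generated by $W$, that is, the degree of the linear series once its base points are removed.

\begin{defi}
If $C$ has genus $g\ge4$, its \emph{Clifford index} is
\[
\cliff(C)=\min\{\deg A-2(h^0(A)-1)\ :\ A\in\mathrm{Pic}(C),\ h^0(A)\ge2,\ h^1(A)\ge2\}.
\]
For $g=2,3$ it is $0$ if $C$ is hyperelliptic and $1$ otherwise.
\end{defi}

By Clifford's theorem $\cliff(C)\ge0$. For $g=2,3$, the only line bundle with $h^0\ge2$ and $h^1\ge2$ is the $g^1_2$ of a hyperelliptic curve of genus $3$. So, in every genus $g\ge 2$, such line bundles satisfy $\deg A\ge2(h^0(A)-1)+\cliff(C)$.

\begin{lem}\label{curve}
Let $C$ have genus $g\ge2$ and let $0\le m\le\cliff(C)$. If $W\subseteq H^0(C,\omega_C)$ has dimension $w$, with $2\le w\le g-m$, then
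\[
d(W)\ge 2(w-1)+m.
\]
\end{lem}

\begin{proof}
Let $A$ be the line bundle generated by $W$, so that $h^0(A)\ge w\ge2$. If $h^1(A)\ge2$, then $\deg A\ge2(w-1)+\cliff(C)$. If $h^1(A)\le1$, Riemann--Roch gives $\deg A\ge w+g-2\ge2(w-1)+m$.
\end{proof}

\begin{rem}
The projection chosen in \cite{BS} is given by a system of codimension $k=[m/2]$, and the dimension count is needed for its subsystems of codimension less than $2k$. Below we meet only subspaces of the fibres of $\A$, which have codimension at least $m$. Hence no choice has to be made.
\end{rem}

\section{Application to the slope}

Let $f\colon S\to B$ be any fibration, not necessarily relatively minimal. Let $L$ be a divisor on $S$ and $\E\subseteq f_*\oo_S(L)$ a coherent subsheaf of rank $r$. For general $b\in B$, the fibre $\E_b=\E\otimes\mathbb C(b)$ is an $r$-dimensional space of sections of $L$ on $f^{-1}(b)$. Given a real number $\alpha>0$, we consider the condition
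\begin{equation}\label{cond}
d(W)\ge\alpha(\dim W-1)\quad\text{for general $b$ and all subspaces } 0\ne W\subseteq\E_b.
\end{equation}

Suppose $r\ge1$. Let $Z\ge0$ be the largest divisor along which the evaluation map $f^*\E\to\oo_S(L)$ vanishes, and call $M=L-Z$ the \emph{moving part} of $\E$. Then $\E\subseteq f_*\oo_S(M)$, and $f^*\E\to\oo_S(M)$ is onto outside a finite set. In particular, its restriction to any irreducible curve $C\subset S$ is generically onto. If $C$ lies in a fibre, then $f^*\E$ is trivial on $C$, and so $M\cdot C\ge0$. Condition \eqref{cond} is unchanged when $L$ is replaced by $M$, and it implies
\begin{equation}\label{deg}
L\cdot F\ \ge\ M\cdot F=d(\E_b)\ \ge\ \alpha(r-1).
\end{equation}

\subsection*{Projecting from a multisection}

\begin{prop}\label{key}
Let $\E\subseteq f_*\oo_S(L)$ have rank $r$ and satisfy \eqref{cond}. Let $t$ be a real number such that $N=L-tF$ is nef, and let $H$ be a nef $\mathbb R$-divisor with $H\cdot F=1$. Suppose that at least one of the following holds:
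\begin{itemize}
\item[\upshape(a)] $N\cdot F\ge\alpha r$;
\item[\upshape(b)] $r\ge1$, and there is no $u>t$ for which $M-uF$ is nef.
\end{itemize}
Then
\begin{equation}\label{ineq}
2(\deg\E-rt)\ \le\ \frac{N^2}{\alpha}+H\cdot N.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $r$, for all fibrations at once. For $r=0$ the inequality holds because $N$ and $H$ are nef. Let $r\ge1$.

\smallskip
\emph{Suppose that {\upshape(b)} holds.} Fix $u>t$ and choose an irreducible curve $C$ with $(M-uF)\cdot C<0$. As observed above, $C$ cannot lie in a fibre. So, if $\nu\colon B'\to C\subset S$ is its normalization, the map $\pi=f\circ\nu\colon B'\to B$ is finite, of degree $e=F\cdot C$. Evaluation along $C$ gives a non-zero map $\pi^*\E\to\nu^*\oo_S(M)$. Its kernel $\E'$ has rank $r-1$, and
\begin{equation}\label{loss}
\deg\E'\ \ge\ e\deg\E-M\cdot C\ >\ e(\deg\E-u).
\end{equation}

Let $S'$ be the minimal desingularization of $S\times_BB'$, with projections $\rho\colon S'\to S$ and $f'\colon S'\to B'$. The map $\rho$ has degree $e$ and identifies a general fibre $F'$ of $f'$ with a general fibre of $f$. Hence $\E'\subseteq\pi^*\E\subseteq f'_*\oo_{S'}(\rho^*L)$, and $\E'$ inherits \eqref{cond}. The divisors $\rho^*H$ and $\rho^*N\equiv\rho^*L-etF'$ are nef. Moreover $\rho^*H\cdot F'=1$, and $\rho^*N\cdot F'=L\cdot F\ge\alpha(r-1)$ by \eqref{deg}. Thus $\E'$ satisfies (a), and by induction
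\[
2\bigl(\deg\E'-(r-1)et\bigr)\ \le\ e\Bigl(\frac{N^2}{\alpha}+H\cdot N\Bigr).
\]
Insert \eqref{loss}, divide by $e$ and let $u$ tend to $t$. This gives \eqref{ineq}.

\smallskip
\emph{Suppose that {\upshape(a)} holds and {\upshape(b)} does not.} The real numbers $u$ for which $M-uF$ is nef form a closed set, which is bounded above, as one sees by intersecting with an ample divisor. Let $u>t$ be the largest, and put $N_0=M-uF$. The case just proved, with $(M,u)$ in place of $(L,t)$, gives
\[
2(\deg\E-ru)\ \le\ \frac{N_0^2}{\alpha}+H\cdot N_0.
\]
The divisor $P=(N+N_0)/\alpha+H$ is nef, and $P\cdot F\ge r+(r-1)+1=2r$ by (a) and \eqref{deg}. Since $N-N_0=Z+(u-t)F$, we get
\[
2r(u-t)\ \le\ P\cdot(N-N_0)=\frac{N^2-N_0^2}{\alpha}+H\cdot(N-N_0).
\]
The sum of these two inequalities is \eqref{ineq}.
\end{proof}

\subsection*{The bound on the slope}

\begin{proof}[Proof of Theorem \ref{main}]
Take $L=K_f$ and $\E=\A$, so that $r=g-q_f$ and $\deg\E=\chi_f>0$. Put $k=[m/2]$. Then $2k\le m\le q_f\le g-1$, and we may set
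\[
\alpha=\frac{2g-2}{g-1-k}=2+\frac{2k}{g-1-k}.
\]
Let $b$ be general and let $W\subseteq\E_b$ have dimension $w\ge2$. Since $w\le g-m\le g-k$, Lemma \ref{curve} gives
\[
d(W)\ge2(w-1)+2k\ge\alpha(w-1).
\]
The case $w=1$ being trivial, \eqref{cond} holds.

If (a) or (b) holds with $t=0$, then Proposition \ref{key} with $H=K_f/(2g-2)$ gives
\[
2\chi_f\ \le\ \Bigl(\frac1\alpha+\frac1{2g-2}\Bigr)K_f^2=\frac{g-k}{2g-2}\,K_f^2,
\]
which is the assertion. This settles the case $q_f>0$, for then $k\le q_f-1$, so $\alpha r\le 2g-2$ and (a) holds.

It remains to treat the case where $q_f=0$ and (b) fails for $t=0$. Here $k=0$, $\alpha=2$ and $r=g$. Let $u>0$ be the largest number for which $N=M-uF$ is nef. By \eqref{deg} we have $N\cdot F=2g-2$, and therefore
\[
K_f^2-N^2=(K_f+N)\cdot(Z+uF)\ge(4g-4)u.
\]
Case (b) of Proposition \ref{key}, applied to $(M,u)$ with $H=N/(2g-2)$, now yields
\[
2\chi_f\ \le\ 2gu+\frac{g}{2g-2}\,N^2\ \le\ \frac{g}{2g-2}\,K_f^2.\qedhere
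\]
\end{proof}

\begin{rem}
For $m\ge3$ the same argument gives \eqref{rs}. Indeed, Lemma \ref{curve} shows that $\A$ satisfies \eqref{cond} with $\alpha=2+m/(g-m-1)$. The Brill--Noether bound $\cliff(f)\le(g-1)/2$ gives $\alpha\le3\le m$. Hence $\alpha r\le\alpha(g-m)=2g-2-m+\alpha\le2g-2$, so (a) holds and
\[
\frac{2}{s(f)}\ \le\ \frac{g-m-1}{2g-2-m}+\frac1{2g-2}\ <\ \frac{g-m}{2g-2-m}.
\]
\end{rem}

\section{Examples}

Let $S$ be the blow-up of $\pr^2$ at a point, with its ruling $f\colon S\to\pr^1$. Let $E$ be the exceptional curve and $H=E+F$ the pull-back of a line. For $n\ge1$ and $L=nH$ we have $f_*\oo_S(L)=\bigoplus_{i=0}^n\oo_{\pr^1}(i)$, and every subsheaf satisfies \eqref{cond} with $\alpha=1$.

\begin{ex}
Proposition \ref{key} is sharp in every rank. Take $\E=\bigoplus_{i=1}^n\oo_{\pr^1}(i)$ and $t=0$. Then (a) holds, and both sides of \eqref{ineq} equal $n^2+n$. In the proof one finds $Z=E$, $u=1$ and $N_0=(n-1)H$, and at each step one can project from $C=E$.
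\end{ex}

\begin{ex}
The hypothesis ``(a) or (b)'' cannot be dropped. Take $\E=f_*\oo_S(L)$ and $t<0$. Then $N$ is nef, but neither (a) nor (b) holds, and the left side of \eqref{ineq} exceeds the right side by $-t$. Here $N\cdot F=\alpha(r-1)$, as for the canonical system when $q_f=0$. This is why that case needed a second choice of $H$.
\end{ex}

\end{document}
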